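\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\BM}{\mathrm{BM}}

\title[Leary--Minasyan groups and a polygon]{A short proof that Leary--Minasyan groups do not act properly on coarse $\PD(n+2)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee and Schreve proved that a CAT(0) Leary--Minasyan group of rank $n$, defined by a matrix of infinite order, has no finite index subgroup acting properly on a coarse $\PD(n+2)$ space. We give a short proof from the definition of such a space. It uses one group element and finitely many rays in the Bass--Serre tree. Linear algebra over $\F$ makes these rays the edges of a polygon. The element then acts as a symmetry that preserves an edge and has nontrivial square, which is impossible.
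\end{abstract}

\maketitle

\section{Introduction}

Let $L=\Z^n$, let $A\in GL(n,\mathbb Q)$, and let $L'$ have finite index in $L\cap A^{-1}L$. Leary and Minasyan \cite{LM} studied the groups
\[
G=G(A,L')=\langle L,t\mid tct^{-1}=Ac \text{ for all } c\in L'\rangle .
\]
We give a new proof of the main theorem of Banerjee and Schreve \cite{BS}.

\begin{theorem}\label{main}
Suppose that $A$ has infinite order and is conjugate in $GL(n,\R)$ to an orthogonal matrix. Then $G$ is $\mathrm{CAT}(0)$, and no finite index subgroup of $G$ acts properly on a coarse $\PD(n+2)$ space.
\end{theorem}

A proper action here is isometric and metrically proper. As in \cite{BS}, all that is used is that group elements act as coarse equivalences and that orbit maps are coarse embeddings.

Banerjee and Schreve deduce the next statement for geometric actions, using Davis's reflection trick. Our argument gives it directly, and without cocompactness.

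\begin{theorem}\label{manifold}
For each $d\ge3$ there is a torsion-free $\mathrm{CAT}(0)$ group with a visual boundary that embeds in $S^d$, such that no finite index subgroup acts properly discontinuously on a contractible topological $(d+1)$-manifold, with or without boundary. In particular, the group is not virtually the fundamental group of an aspherical $(d+1)$-manifold.
\end{theorem}

\subsection*{Previous work}
The CAT(0) assertion is due to Leary and Minasyan. Kapovich and Kleiner \cite{KK} proved that the Baumslag--Solitar groups $BS(p,q)$ with $|p|\ne|q|$ do not virtually act properly on coarse $\PD(3)$ spaces. The proof of Theorem~\ref{main} in \cite{BS}, the only earlier one we know, follows their plan. It constructs a cyclic order on the whole boundary of the Bass--Serre tree, using coarse Jordan separation and coarse path connectivity. It proves invariance with orientation classes and slant products. It then compares the order with the visual topology and concludes by a recurrence argument.

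We keep the idea of \cite[Lemma 7.11]{KK} that half-spaces meeting in codimension two are arranged in a cycle. For finitely many half-spaces in the simplicial setting, Hruska, Stark and Tran \cite[Theorem 1.3]{HST} proved this in detail by developing coarse Alexander duality for pairs. Symmetries of finite configurations serve as obstructions for other groups in \cite{HST} and \cite{S}. Our duality step is a case of the coarse Alexander duality of Banerjee and Okun \cite{BO}, and we include its short proof.

\subsection*{What is new}
There are two simplifications.
\begin{enumerate}
\item \emph{Finitely many rays suffice} (Section~\ref{s:rays}). Because the vertex groups are abelian, every segment fixed by an element extends to a fixed ray. This produces periodic rays, so no topology or dynamics on the boundary is needed.
\item \emph{The cycle comes from a dimension count} (Section~\ref{s:polygon}). We use the fact that separations of a space can be intersected as well as added, so that they form a Boolean ring. This yields the cycle and its invariance at once. It needs no order axioms, connectivity lemmas, orientations or relative duality. It does not even need the duality map to be equivariant.
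\end{enumerate}
No result of \cite{BS}, \cite{HST} or \cite{KK} is used. Beyond textbook material, the proof of Theorem~\ref{main} needs only the two standard properties of coarse homology stated in Section~\ref{s:duality}.

\section{Finitely many rays}\label{s:rays}

Let $A$ be as in Theorem~\ref{main}. Let $T$ be the Bass--Serre tree of $G$, and $v$ its base vertex, with stabilizer $L$. The action on $T$ is vertex-transitive and has no inversions. The edges at $v$ form the $L$-set $L/L'\sqcup L/AL'$, so $T$ is locally finite.

Give $\R^n$ an $A$-invariant Euclidean metric. Let $L$ act on it by translations and $t$ by $A$. The vertex stabilizers act freely, properly and cocompactly on $\R^n$. Hence the diagonal action of $G$ on the CAT(0) space
\[
Y=T\times\R^n
\]
is free, proper and cocompact. So $G$ is CAT(0) and torsion-free, as in \cite{LM}.

A Euclidean lattice has only finitely many linear isometries, so \emph{$A$ preserves no lattice}. Since $|\det A|=1$, we have $[L:L']=[L:AL']$. This index is at least $2$, as otherwise $AL=L$.

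\begin{lemma}\label{rays}
Let $\Gamma\le G$ have finite index. There are an element $g\in\Gamma\cap L$ and a finite $g$-invariant set $S$ of geodesic rays from $v$, such that $g$ fixes some ray of $S$ and $g^2$ moves some ray of $S$.
\end{lemma}

\begin{proof}
Suppose $h\in G$ fixes an edge $e$ with endpoint $w$. The stabilizer $G_w$ is abelian and contains $h$. So $h$ fixes every edge in the orbit $G_we$, and this orbit has at least two edges. Therefore
\begin{equation}\label{extend}
\text{every nondegenerate segment fixed pointwise by $h$ extends to a ray fixed by $h$.}
\end{equation}

The kernel $Q$ of the action on $T$ lies in $L'$ and satisfies $AQ=tQt^{-1}=Q$. So $Q$ has infinite index in $L$. The squares of elements of $\Gamma\cap L'$ form a finite index subgroup of $L$. Hence there are $g\in\Gamma\cap L'$ and a vertex $w$ with $g^2w\ne w$.

Since $g$ fixes an edge at $v$, it fixes a ray $a$ from $v$, by \eqref{extend}. Since $T$ is locally finite, some $g^k$ with $k\ge1$ fixes $[v,w]$. By \eqref{extend}, $g^k$ fixes a ray $b$ from $v$ through $w$. Then $g^2b\ne b$, and we take $S=\{a,b,gb,\dots,g^{k-1}b\}$.
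\end{proof}

Fix $\Gamma$, $g$ and $S$, and note that $|S|\ge4$. From now on, homology and cohomology groups have coefficients in $\F$. For nonempty $I\subseteq S$, let $T_I$ be the union of the rays in $I$, and put
\[
B_I=T_I\times\R^n\subseteq Y,\qquad
E_I=\Bigl\{z\in\F^S : z_s=0\text{ for }s\notin I,\ \ \sum_s z_s=0\Bigr\}.
\]
A locally finite $1$-cycle in $T_I$ is determined by its coefficients far out along the rays, and the only constraint is that these sum to zero. Thus, compatibly with inclusions of subsets of $S$,
\begin{equation}\label{book}
H^{\mathrm{lf}}_{n+1}(B_I)\cong H^{\mathrm{lf}}_1(T_I)\cong E_I .
\end{equation}

\section{Duality}\label{s:duality}

We recall the definition of a coarse $\PD(m)$ space used in \cite{BO,BS}, writing its four support conditions as one.

A $k$-simplex in a metric space $X$ is a $(k+1)$-tuple of points. Let $C^k(X)$ be the group of all integer-valued functions on $k$-simplices, with the usual coboundary $\delta$. Let $CX_k(X)$ be the group of possibly infinite integral $k$-chains whose simplices have uniformly bounded diameter, with only finitely many meeting any bounded set. The homology of this complex is the coarse homology $HX_*(X)$.

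Call a homomorphism $\Phi$ between such groups \emph{controlled} if for every $\alpha$ and $r$ there is an $r'$ with the following property: each simplex of diameter at most $r$ in the support of $\Phi\alpha$ is within Hausdorff distance $r'$ of a simplex in the support of $\alpha$. Then $X$ is a \emph{coarse $\PD(m)$ space} if there are controlled chain maps
\[
p\colon C^*(X)\to CX_{m-*}(X),\qquad q\colon CX_{m-*}(X)\to C^*(X)
\]
and controlled chain homotopies from $pq$ and $qp$ to the identity maps.

We use two standard facts; see \cite{HR} and \cite[Chapter 2]{R}.
\begin{enumerate}
\item[(a)] Coarse equivalences induce isomorphisms on $HX_*$.
\item[(b)] For a uniformly contractible complex of bounded geometry, such as $B_I$, the natural map $H_*^{\mathrm{lf}}\to HX_*$ is an isomorphism.
\end{enumerate}

For the next lemma, picture half-planes in $\R^3$, indexed by $S$, with a common boundary line. The ring $\cR_I$ consists of the unions of wedges cut out by the half-planes in $I$, and $D$ takes a union of wedges to its boundary. All rings and subrings contain $1$.

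\begin{lemma}\label{duality}
Suppose $\Gamma$ acts properly on a coarse $\PD(n+2)$ space $X$. Then there are rings $\cR_I\subseteq\cR_S$ of functions $X\to\F$, for $\emptyset\ne I\subseteq S$, an ideal $\cJ\subseteq\cR_S$, and a linear map $D\colon\cR_S\to E_S$, such that
\begin{enumerate}
\item[(i)] $\ker D=\cJ+\F\cdot1$ and $D(\cR_I)=E_I$;
\item[(ii)] the map $u\mapsto u\circ g^{-1}$ takes $\cJ$ onto $\cJ$ and $\cR_I$ onto $\cR_{gI}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_0\in X$ and a bounded set $Y_0\subseteq Y$ meeting each $\Gamma$-orbit once. Define $f\colon Y\to X$ by $f(\gamma y)=\gamma x_0$ for $\gamma\in\Gamma$ and $y\in Y_0$. This map is equivariant, and it is a coarse embedding by the \v Svarc--Milnor lemma. Put $Z_I=f(B_I)$, so that $gZ_I=Z_{gI}$.

Say that a chain or cochain is \emph{near $Z_I$} if, for each $r$, some metric neighborhood $N_\rho(Z_I)$ contains all simplices of diameter at most $r$ in its support. The chains near $Z_I$ form a subcomplex, and so do the cochains near $Z_I$. Controlled maps preserve nearness, because a simplex within Hausdorff distance $r'$ of one of diameter at most $r$ has diameter at most $r+2r'$. So $p$ restricts to a chain homotopy equivalence between these two subcomplexes. Now tensor with $\F$. This gives the same subcomplexes with $\F$ coefficients, since every mod $2$ chain or cochain has an integral lift with the same support.

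The chain subcomplex is the increasing union of the complexes $CX_*(N_\rho(Z_I);\F)$, and each map $f\colon B_I\to N_\rho(Z_I)$ is a coarse equivalence. By (a), (b) and \eqref{book}, its homology in degree $n+1$ is $E_I$.

For the cochain subcomplex, put
\[
\cR_I=\{u\colon X\to\F : \delta u\text{ is near }Z_I\},\qquad
\cJ_I=\{u\colon X\to\F : u\text{ is near }Z_I\}.
\]
Every $1$-cocycle $\phi$ equals $\delta u$ for $u=\phi(x_0,\cdot)$, and $\delta u=0$ exactly when $u$ is constant. So the cohomology in degree $1$ is $\cR_I/(\cJ_I+\F\cdot1)$, and we obtain isomorphisms
\begin{equation}\label{iso}
\cR_I/(\cJ_I+\F\cdot1)\cong E_I .
\end{equation}
They are compatible with inclusions, since the same $p$ and $f$ are used for all $I$.

The support of $\delta(uu')$ lies in the union of the supports of $\delta u$ and $\delta u'$. So $\cR_I$ is a ring, and $\cJ_I$ is an ideal in it. Let $\cJ=\cJ_S$, and let $D$ be given by \eqref{iso} for $I=S$. Then (i) follows from \eqref{iso}, and (ii) from $gZ_I=Z_{gI}$.
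\end{proof}

\section{The polygon}\label{s:polygon}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw that $G$ is CAT(0). Suppose that $\Gamma$ acts properly on a coarse $\PD(n+2)$ space, and put $R=\cR_S/\cJ$. By (i), $D$ induces a surjection $D\colon R\to E_S$ with kernel $\{0,1\}$. As $\dim E_S=|S|-1>0$, we get $\dim R=|S|$. So $R$ is a finite Boolean ring, that is, $R=\F^V$ for a set $V$, and $|V|=|S|$.

For $s\in S$, let $R_s\subseteq R$ be the image of $\cR_{S\setminus\{s\}}$. This subring contains $\ker D$ and maps onto $E_{S\setminus\{s\}}$. Hence
\[
R_s=\{u\in R:(Du)_s=0\},
\]
and $R_s$ has codimension one. A subring of $\F^V$ consists of the functions constant on the blocks of some partition of $V$. So there is a unique two-element subset $\{x_s,y_s\}\subseteq V$ with $R_s=\{u:u(x_s)=u(y_s)\}$. A linear functional over $\F$ is determined by its kernel, so
\[
(Du)_s=u(x_s)+u(y_s).
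\]

Let $P$ be the graph with vertex set $V$ and edge set $S$, in which $s$ joins $x_s$ to $y_s$. It is connected, because the indicator function of a component lies in $\ker D=\{0,1\}$. Each vertex $x$ has even degree, because $D(1_x)\in E_S$ is the indicator function of the set of edges at $x$. So every degree is at least $2$. Since $|V|=|S|$, every degree is exactly $2$. Thus \emph{$P$ is a polygon}.

By (ii), $g$ induces a ring automorphism of $R$, and hence a permutation of $V$. Also $gR_s=R_{gs}$, so $g\{x_s,y_s\}=\{x_{gs},y_{gs}\}$. Thus $g$ is a symmetry of $P$ that acts on the edges by its given action on $S$. By Lemma~\ref{rays} it preserves an edge, so it is the identity or a reflection. Then $g^2$ fixes every element of $S$, contrary to Lemma~\ref{rays}.
\end{proof}

\section{Contractible manifolds}

This section is needed only for Theorem~\ref{manifold}. The argument is the same, with classical Alexander duality in place of the coarse version.

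\begin{lemma}\label{classical}
The conclusion of Lemma~\ref{duality} also holds if $\Gamma$ acts properly discontinuously on a contractible topological $(n+2)$-manifold $X$.
\end{lemma}

\begin{proof}
Replacing $X$ by its interior, we may assume that it has no boundary. The action is free, since $\Gamma$ is torsion-free. Choose a compact set $K_0\subseteq Y$ with $\Gamma K_0=Y$, and put
\[
\Gamma_I=\{\gamma\in\Gamma:\gamma K_0\cap B_I\ne\emptyset\}.
\]
Then $g\Gamma_I=\Gamma_{gI}$. We use Borel--Moore homology \cite[Chapter V]{B}, which agrees with $H^{\mathrm{lf}}_*$ on locally finite complexes. For $M=X$ or $Y$, let
\[
h_I(M)=\varinjlim_{K}H^{\BM}_{n+1}(\Gamma_IK),
\]
where $K$ runs over the compact subsets of $M$. The sets $\Gamma_IK$ are closed.

The spaces $X/\Gamma$ and $Y/\Gamma$ are aspherical, have fundamental group $\Gamma$, and have the homotopy type of CW complexes. So $X$ and $Y$ are equivariantly homotopy equivalent. As the actions are proper, a continuous equivariant map $\varphi$ restricts to proper maps $\Gamma_IK\to\Gamma_I\varphi(K)$. Likewise, equivariant homotopies restrict to proper homotopies. Hence $h_I(X)\cong h_I(Y)$.

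In $Y$, the sets $\Gamma_IK$ and the closed metric neighborhoods of $B_I$ are cofinal in each other. Those neighborhoods properly deformation retract onto the convex set $B_I$. By \eqref{book}, we get $h_I(X)\cong E_I$, compatibly with inclusions.

For closed $Z\subseteq X$, Alexander duality and contractibility of $X$ give isomorphisms, natural in $Z$,
\[
H^{\BM}_{n+1}(Z)\cong H^1(X,X\setminus Z)\cong H^0(X\setminus Z)/\F\cdot1 .
\]
Let $\cR_I$ be the ring of functions $X\to\F$ that are locally constant outside some $\Gamma_IK$. Let $\cJ_I$ be the ideal of those that vanish outside some $\Gamma_IK$. Taking $Z=\Gamma_IK$ and passing to the limit gives \eqref{iso}, compatibly with inclusions. As before, this defines $D$ and $\cJ=\cJ_S$ and proves (i). Property (ii) follows from $g\Gamma_I=\Gamma_{gI}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifold}]
Take $n=d-1\ge2$, $L'=5\Z^n$ and
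\[
A=\begin{pmatrix}3/5&-4/5\\4/5&3/5\end{pmatrix}\oplus\mathrm{Id}_{n-2}.
\]
This orthogonal matrix has infinite order, since its trace is not an algebraic integer. The torsion-free group $G(A,L')$ acts geometrically on $T\times\R^n$. As $\partial T$ is a Cantor set, the visual boundary $\partial T*S^{n-1}$ embeds in $S^1*S^{n-1}=S^d$.

Section~\ref{s:polygon} derived a contradiction from Lemma~\ref{rays} and properties (i) and (ii) alone. By Lemma~\ref{classical}, no finite index subgroup acts properly discontinuously on a contractible manifold of dimension $n+2=d+1$.
\end{proof}

\end{document}
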